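\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,paralist,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}

\title[Dimension reduction in a toroidal trap]{A short proof of dimension reduction for the nonlinear Schr\"odinger equation with a strong toroidal trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong and Jin proved that the 3D cubic nonlinear Schr\"odinger equation (NLS) with a strong toroidal trap reduces to the 1D periodic NLS (Theorem \ref{thm:flow}), and that it has a unique, orbitally stable ring soliton (Theorems \ref{thm:exist}--\ref{thm:unique}). We give a short proof of these results. It rests on a single comparison between the 3D and the 1D energy, and it needs no uniform decay, pointwise or second-derivative estimates. It also improves the weak-$^*$ convergence of the flows to strong convergence with a rate.
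\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ring-shaped Bose--Einstein condensates}
A dilute Bose gas at very low temperature is modelled by the cubic NLS, with a potential that represents the trap. Ring-shaped traps have been built in the laboratory \cite{Ryu}. When such a trap is tight, one expects the motion across the ring to freeze, leaving an equation on a circle. Reductions of this type are known for anisotropic harmonic traps \cite{BMSW,HJ2} and for thin planar waveguides \cite{MR}. The toroidal case is due to Hong and Jin \cite{HJ}. Our purpose is to prove their four main theorems \cite[Theorems 1.4 and 1.6--1.8]{HJ} by a much shorter route, without using any of their estimates.

\subsection{The model}
Write $x=(y,z)\in\R^2\times\R$, let $(r,\theta)$ be polar coordinates for $y$, and put $s=r-\sqrt\omega$, where $\omega\gg1$. Let $U_\omega:[-\sqrt\omega,\infty)\to[0,\infty)$ be smooth and satisfy, uniformly in $\omega$,
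$$\textbf{(H1)}\quad |U_\omega(s)-s^2|\lesssim\omega^{-\frac12}s^2\ \text{ for }|s|\le\sqrt\omega,\qquad\textbf{(H2)}\quad U_\omega(s)\sim s^2\ \text{ for }s\ge-\sqrt\omega.$$
Set
$$V=U_\omega(s)+z^2,\qquad H_\omega=-\Delta+V,\qquad H_\omega^\perp=-\partial_r^2-\tfrac1r\partial_r-\partial_z^2+V,$$
and let $\Lambda_\omega$ be the lowest eigenvalue of $H_\omega$. For $\kappa=\pm1$, the rescaled equation of \cite{HJ} is
\begin{equation}\label{NLS}
\boxed{\quad i\partial_tu=\omega(H_\omega-\Lambda_\omega)u+\kappa\sqrt\omega|u|^2u.\quad}
\end{equation}
Its energy space $\Sigma$ has the norm $\|u\|_\Sigma^2=\|u\|_{H^1(\R^3)}^2+\|xu\|_{L^2(\R^3)}^2$. For fixed $\omega$, this is equivalent to the norm
$$\|u\|_{\Sigma_\omega}^2=\int_{\R^3}|\nabla u|^2+(V+1)|u|^2\,dx.$$
The mass and the energy are
$$M[u]=\int_{\R^3}|u|^2dx,\qquad E_\omega[u]=\frac\omega2\langle(H_\omega-\Lambda_\omega)u,u\rangle_{L^2(\R^3)}+\frac{\kappa\sqrt\omega}4\int_{\R^3}|u|^4dx.$$

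A \emph{solution} is a function $u\in C([0,T);\Sigma)$ that solves \eqref{NLS} in $\Sigma^*$ and conserves $M$ and $E_\omega$. As in \cite{HJ}, the local Cauchy theory is part of the setting: each datum in $\Sigma$ has a unique maximal solution, which is global if it stays bounded in $\Sigma$. (See \cite[Section 9.2]{C}, which applies for instance when the derivatives of $U_\omega$ of order at least two are bounded.) We use this only to pass from an a priori bound to global existence. All our estimates hold for an arbitrary solution under \textbf{(H1)} and \textbf{(H2)} alone.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. The limiting cross-section of the condensate is described by
$$\Phi_0(s,z)=\tfrac1{\sqrt\pi}e^{-\frac{s^2+z^2}2},\qquad G(s,z)=\chi(r)\Phi_0(s,z),\qquad b=\int_{\R^2}\Phi_0^4\,dsdz=\frac1{2\pi}.$$
In all the theorems below, $m>0$ is arbitrary and $0<\delta\le\delta_0$, where $\delta_0=\delta_0(m)$ is the constant of Lemma \ref{lem:forbidden}.

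\subsection{Reduction of the time-dependent equation}
In the focusing case $\kappa=-1$ we impose the condition
$$\textbf{(H3)}\quad\langle(H_\omega^\perp-\Lambda_\omega)u,u\rangle_{L^2(\R^3)}\le\delta\omega$$
on the initial data. The limiting equation is
\begin{equation}\label{1D}
i\partial_tw=-\partial_\theta^2w+\kappa b|w|^2w,\qquad\theta\in\Sc.
\end{equation}
For each datum in $H^1(\Sc)$ it has a unique solution in $C([0,\infty);H^1(\Sc))$, and the conservation laws keep this solution bounded in $H^1(\Sc)$ \cite[Section 3.5]{C}.

\begin{theorem}[Dimension reduction for the flow]\label{thm:flow}
Let $\kappa=\pm1$ and $E>0$. Suppose that $u_{\omega,0}\in\Sigma$, $M[u_{\omega,0}]=m$ and $E_\omega[u_{\omega,0}]\le E$. If $\kappa=-1$, suppose also that $u_{\omega,0}$ satisfies \textup{\textbf{(H3)}}. Then, for large $\omega$, the solution $u_\omega$ with datum $u_{\omega,0}$ is global, and there is $v_{\omega,\parallel}\in C([0,\infty);H^1(\Sc))$ with the following properties.
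\begin{enumerate}[$(i)$]
\item (Reduction to a 1D flow)
$$\sup_{t\ge0}\big\|u_\omega(t)-v_{\omega,\parallel}(t,\theta)\,\omega^{-\frac14}\Phi_0(s,z)\big\|_{L^2(\R^3)}\lesssim\omega^{-\frac12}.$$
\item (Error estimate) If $w\in C([0,\infty);H^1(\Sc))$ solves \eqref{1D}, then for all $t\geq0$,
$$\|v_{\omega,\parallel}(t)-w(t)\|_{L^2(\Sc)}\le Ce^{Ct}\Big(\|v_{\omega,\parallel}(0)-w(0)\|_{L^2(\Sc)}+\omega^{-\frac14}\Big),$$
where $C$ depends on $\|w(0)\|_{H^1(\Sc)}$ but not on $\omega$.
\item (Convergence to the 1D NLS) There are $\omega_j\to\infty$ and $w_{\infty,0}\in H^1(\Sc)$ such that
$$\big\|u_{\omega_j,0}-w_{\infty,0}(\theta)\,\omega_j^{-\frac14}G\big\|_{H^1(\R^3)}\to0.$$
For every $T>0$, the functions $v_{\omega_j,\parallel}$ converge to the solution $w_\infty$ of \eqref{1D} with datum $w_{\infty,0}$, weakly-$^*$ in $L^\infty([0,T];H^1(\Sc))$ and strongly in $C([0,T];L^2(\Sc))$.
\end{enumerate}
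\end{theorem}

\begin{remark}
Part $(ii)$ and the strong convergence in $(iii)$ go beyond \cite[Theorem 1.4]{HJ}. The convergence of the data is stated there in the weak sense and with $\Phi_0$ in place of $G$. The cut-off is needed, because $w(\theta)\Phi_0\notin H^1(\R^3)$ unless $w$ is constant. It changes the function by only $O(\omega^{-1/2})$ in $L^2(\R^3)$.
\end{remark}

\subsection{Constrained minimizers and their reduction}
Now let $\kappa=-1$, and consider
\begin{equation}\label{min}
\boxed{\quad J_\omega(m)=\inf\big\{E_\omega[u]:\ u\in\Sigma,\ M[u]=m,\ u\text{ satisfies }\textbf{(H3)}\big\}.\quad}
\end{equation}

\begin{theorem}[Existence of a minimizer]\label{thm:exist}
Let $\omega$ be large. Every minimizing sequence for \eqref{min} has a subsequence that converges in $\Sigma$ to a minimizer. Every minimizer has the form $e^{i\gamma}Q_\omega$, where $\gamma\in\R$ and $Q_\omega$ is a positive minimizer. For some $\mu_\omega\in\R$,
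$$\omega(H_\omega-\Lambda_\omega)Q_\omega-\sqrt\omega\,Q_\omega^3=-\mu_\omega Q_\omega.$$
\end{theorem}

The corresponding problem on the circle is
$$J_\infty(m)=\inf\Big\{E_\infty[w]=\tfrac12\|w'\|_{L^2(\Sc)}^2-\tfrac b4\|w\|_{L^4(\Sc)}^4:\ w\in H^1(\Sc),\ \|w\|_{L^2(\Sc)}^2=m\Big\}.$$
Like \cite{HJ}, we rely on the following result of Gustafson, Le Coz and Tsai \cite[Proposition 3.2]{GLT}. One has $J_\infty(m)<0$, and up to phase and translation there is exactly one minimizer $Q_\infty$. It is positive, it solves $-Q_\infty''-bQ_\infty^3=-\mu_\infty Q_\infty$, and it is constant if and only if $m\le2\pi^2$.

\begin{theorem}[Dimension reduction for minimizers]\label{thm:reduce}
For any family of positive minimizers $Q_\omega$, there are $\mathcal O_\omega\in\textup{SO}(2)$ such that
$$\big\|Q_\omega(\mathcal O_\omega y,z)-Q_\infty(\theta)\,\omega^{-\frac14}G\big\|_{\Sigma_\omega}+|\mu_\omega-\mu_\infty|\to0\quad\text{as }\omega\to\infty.$$
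\end{theorem}

The norm $\Sigma_\omega$ is the one in which \cite{HJ} proves this convergence (see Theorem 2.5 there). The introduction of \cite{HJ} writes $\Sigma$ instead, but with the weight $|x|$ the statement is false; see Remark \ref{rem:weight}.

\begin{theorem}[Uniqueness and orbital stability]\label{thm:unique}
Let $m\ne2\pi^2$, let $\omega$ be large, and let $Q_\omega$ be a positive minimizer for \eqref{min}.
\begin{enumerate}[$(i)$]
\item (Uniqueness) The minimizers are exactly the functions $e^{i\gamma}Q_\omega(\mathcal Oy,z)$ with $\gamma\in\R$ and $\mathcal O\in\textup{SO}(2)$.
\item (Orbital stability) For every $\alpha>0$ there is $\beta>0$ such that, if $\|u_0-Q_\omega\|_\Sigma<\beta$, then the solution $u$ with datum $u_0$ is global and
$$\inf_{\gamma,\mathcal O}\|u(t)-e^{i\gamma}Q_\omega(\mathcal Oy,z)\|_\Sigma<\alpha\quad\text{for all }t\geq0.$$
\end{enumerate}
\end{theorem}

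\subsection{Main ideas and outline}
We keep from \cite{HJ} the coordinates of Section \ref{sec:ref}, the projection onto a truncated ground state, and the strategy of finding a forbidden region in the energy space. Constrained problems like \eqref{min} go back to \cite{BBJV}. The simplifications are as follows.

First, we truncate the ground state over a distance of order $\sqrt\omega$, instead of in a unit neighbourhood of the axis. The energy bound alone then controls the error, so Agmon estimates are unnecessary (Section \ref{sec:spec}). This gives Proposition \ref{prop:compare}, which compares each term of the 3D energy with its 1D counterpart for \emph{every} function in $\Sigma$. Its form is modelled on Post's quasi-unitary equivalence of quadratic forms \cite{P}.

Second, the refined cylindrical Gagliardo--Nirenberg inequality of \cite{HJ} can be replaced by Ladyzhenskaya's inequality on horizontal planes, because \textbf{(H3)} controls $\partial_zu$ (Section \ref{sec:forbidden}). The resulting Cartesian inequality also appears in \cite[proof of Lemma 2.2]{HJ2}, where $z$ is the unconfined direction.

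Third, the projected flow solves \eqref{1D} up to a small error in $H^{-1}$, and Gronwall's inequality in $L^2$ finishes the proof of Theorem \ref{thm:flow} (Section \ref{sec:flow}). M\'ehats and Raymond \cite{MR} obtained the analogous rate for planar waveguides, using a regularization argument.

Finally, after constructing minimizers in Section \ref{sec:exist}, we prove uniqueness in Section \ref{sec:unique} by passing to the limit in the normalized difference of two of them. This is a common device; see \cite{Z} for a recent use under partial confinement. Here the difference of the Lagrange multipliers cancels exactly, and no 3D coercivity estimate is needed. Appendix \ref{sec:app} proves the required 1D non-degeneracy without elliptic functions.

\subsection{Notations}
We write $\eps=\omega^{-1/2}$. The constants in $\lesssim$, $\sim$ and $O(\cdot)$, and those denoted by $C$, never depend on $\omega$. Through Lemma \ref{lem:forbidden}, they depend only on $\chi$ and on the constants in \textbf{(H1)} and \textbf{(H2)}. Afterwards they may also depend on $m$ and $E$. How large $\omega$ must be may depend on all of these and on $\delta$. The norms $\|\cdot\|_{L^p}$, $\|\cdot\|_{H^{\pm1}}$ and the inner product $(\cdot,\cdot)$ refer to $\Sc$. A quadratic form and its sesquilinear form share one letter.

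\section{Change of variables}\label{sec:ref}

Put
$$\boxed{\quad v=\omega^{\frac14}u,\qquad\sigma=\eps r=1+\eps s,\qquad d\nu=\eps\,dx=\sigma\,dsdzd\theta.\quad}$$
Let $\|\cdot\|_p$ be the norm of $L^p(\R^3,d\nu)$, and let $\langle\cdot,\cdot\rangle$ be the inner product for $p=2$. Define
\begin{align*}
a(v)&=\int|\partial_sv|^2+|\partial_zv|^2+(V-\Lambda_\omega)|v|^2\,d\nu,\\
q(v)&=\omega\langle(H_\omega-\Lambda_\omega)v,v\rangle=\omega\,a(v)+\|\sigma^{-1}\partial_\theta v\|_2^2.
\end{align*}
Then $M[u]=\|v\|_2^2$, condition \textbf{(H3)} reads $a(v)\le\delta\omega$, and
$$E_\omega[u]=\cE[v]:=\tfrac12q(v)+\tfrac\kappa4\|v\|_4^4.$$
Equation \eqref{NLS} becomes $i\partial_tv=\omega(H_\omega-\Lambda_\omega)v+\kappa|v|^2v$. We use two norms, both equivalent to $\|\cdot\|_\Sigma$ for fixed $\omega$:
\begin{equation}\label{norms}
\|v\|_X^2=\|v\|_2^2+q(v),\qquad\|v\|_Y^2=\|u\|_{\Sigma_\omega}^2=(1+\Lambda_\omega)\|v\|_2^2+\eps^2q(v).
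\end{equation}
Note that $\|v\|_2^2+\|\nabla v\|_2^2\le\|v\|_Y^2$.

The cross-section is $\Omega=(-\sqrt\omega,\infty)\times\R$, with the measure $\sigma\,dsdz$, the $L^2$ norm $\|\cdot\|_\Omega$ and the inner product $\langle\cdot,\cdot\rangle_\Omega$. The restriction of $H_\omega$ to functions independent of $\theta$ is the operator $H_\omega^\perp$ on $L^2(\Omega)$. Since $V$ is nonnegative, locally bounded and tends to infinity, $H_\omega$ has compact resolvent and a simple, positive ground state $\Phi$ \cite[Theorems XIII.47 and XIII.67]{RS}. By simplicity $\Phi$ is independent of $\theta$, and we normalize it by $\|\Phi\|_\Omega=1$. Consequently,
$$a_\Omega(h):=\langle(H_\omega^\perp-\Lambda_\omega)h,h\rangle_\Omega\ge0,\qquad a(v)=\int_{\Sc}a_\Omega(v(\cdot,\cdot,\theta))\,d\theta\ge0.$$

On the support of $G$ we have $r\ge1$, and hence
\begin{equation}\label{sigma}
\sigma^{-1}=1-\frac sr\le1+|s|.
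\end{equation}
Where $\chi(r)\ne1$ we have $1\le2\eps|s|$. Since also $\sigma\le1+|s|$, the Gaussian decay of $\Phi_0$ gives
\begin{equation}\label{gauss}
\begin{gathered}
\|G-\Phi_0\|_\Omega\lesssim\eps,\qquad\|G\|_\Omega=1+O(\eps),\qquad\int_\Omega G^4\sigma\,dsdz=b+O(\eps),\\
\|\sigma^{-1}G\|_\Omega+\|\partial_zG\|_\Omega+\|G^3\|_\Omega\lesssim1.
\end{gathered}
\end{equation}

\section{Spectral properties of the transverse operator}\label{sec:spec}

This section contains all the linear information that we need.

\begin{proposition}[Truncated ground state]\label{prop:mode}
For large $\omega$, we have $\Lambda_\omega=2+O(\eps)$. Moreover, there is a function $\Psi=\Psi(s,z)\ge0$, supported in $\{\frac12\le\sigma\le\frac32\}$ and with $\|\Psi\|_\Omega=1$, such that
\begin{enumerate}[$(i)$]
\item $a_\Omega(\Psi)\lesssim\eps^4$ and $\|s\Psi\|_\Omega\lesssim1$;
\item $\|h\|_\Omega^2\lesssim a_\Omega(h)$ whenever $\langle h,\Psi\rangle_\Omega=0$;
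\item $\|\Psi-G\|_\Omega^2+a_\Omega(G)\lesssim\eps^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\zeta(s)=\zeta_0(\eps s)$, where $\zeta_0:\R\to[0,1]$ is smooth, equals $1$ on $[-\frac14,\frac14]$ and is supported in $[-\frac12,\frac12]$. Then
\begin{equation}\label{zeta}
|\zeta'|\lesssim\min\{\eps,\eps^2|s|\},\qquad(1-\zeta)^2\le1-\zeta^2\le16\eps^2s^2.
\end{equation}

\noindent\textbf{Step 1.} Spectral gap.
Let $\|h\|_\Omega=1$ and $N=\langle H_\omega^\perp h,h\rangle_\Omega$. Extend $k=\zeta\sqrt\sigma\,h$ by zero to $\R^2$. We have $|\nabla k|\le\sqrt\sigma(|\nabla h|+C\eps|h|)$, and \textbf{(H1)} gives $s^2\le(1+C\eps)U_\omega$ on the support of $\zeta$. Using \eqref{zeta} and \textbf{(H2)} for the second inequality, we get
$$\int_{\R^2}|\nabla k|^2+(s^2+z^2)|k|^2\le N+C\eps(N+1),\qquad\int_{\R^2}|k|^2\ge1-C\eps^2N.$$
The ground state of $-\Delta+s^2+z^2$ on $\R^2$ is $\Phi_0$, and the next eigenvalue is $4$. So the single linear condition $\int_{\R^2}k\Phi_0=0$ forces $N\ge4-C\eps$. By the min-max principle, every eigenvalue of $H_\omega^\perp$ other than $\Lambda_\omega$ is at least $3$.

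\noindent\textbf{Step 2.} Comparison with the Gaussian.
A direct computation gives
$$(H_\omega^\perp-2)G=\Big\{\Big(U_\omega-s^2+\frac sr\Big)\chi+\Big(2s-\frac1r\Big)\chi'-\chi''\Big\}\Phi_0.$$
The expression in braces is $O(\eps(1+|s|)^3)$. Indeed, $|U_\omega-s^2|\lesssim\eps(1+|s|)^3$ by \textbf{(H1)} and \textbf{(H2)}, $\chi/r\le\eps(1+|s|)$ by \eqref{sigma}, and $|\chi'|+|\chi''|\lesssim\eps|s|$. Thus $\|(H_\omega^\perp-2)G\|_\Omega\lesssim\eps$.

Expand $G$ in eigenfunctions. Step 1 and \eqref{gauss} show that $\Lambda_\omega=2+O(\eps)$, and that $G^\perp=G-\langle G,\Phi\rangle_\Omega\Phi$ satisfies $\|G^\perp\|_\Omega\lesssim\eps$. Since $\langle G,\Phi\rangle_\Omega>0$, it follows that
$$\|G-\Phi\|_\Omega\lesssim\eps,\qquad a_\Omega(G)=\langle(H_\omega^\perp-\Lambda_\omega)G,G^\perp\rangle_\Omega\lesssim\eps^2.$$

\noindent\textbf{Step 3.} Truncation.
Set $\Psi=\zeta\Phi/\|\zeta\Phi\|_\Omega$. By \textbf{(H2)}, $\|s\Phi\|_\Omega^2\lesssim\Lambda_\omega\lesssim1$. Hence \eqref{zeta} gives $\|\zeta\Phi\|_\Omega=1+O(\eps^2)$ and $\|\Psi-\Phi\|_\Omega\lesssim\eps$. With Step 2, this proves $(iii)$. Testing the equation for $\Phi$ against $\zeta^2\Phi$ yields the usual localization identity
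$$a_\Omega(\zeta\Phi)=\|\zeta'\Phi\|_\Omega^2\lesssim\eps^4\|s\Phi\|_\Omega^2,$$
which proves $(i)$. Finally, if $\langle h,\Psi\rangle_\Omega=0$, then $|\langle h,\Phi\rangle_\Omega|\lesssim\eps\|h\|_\Omega$. By Step 1,
$$a_\Omega(h)\ge(3-\Lambda_\omega)\big(\|h\|_\Omega^2-|\langle h,\Phi\rangle_\Omega|^2\big)\ge\tfrac12\|h\|_\Omega^2.\qedhere$$
\end{proof}

\section{Projection onto the circle}\label{sec:proj}

For $v\in\Sigma$, define
$$(Pv)(\theta)=\langle v(\cdot,\cdot,\theta),\Psi\rangle_\Omega.$$
For $g=g(\theta)$, we have $P(g\Psi)=g$ and $\langle v,g\Psi\rangle=(Pv,g)$. Also $\|Pv\|_{L^2}\le\|v\|_2$. For a function $h=h(s,z)$,
$$q(gh)=\omega\,a_\Omega(h)\|g\|_{L^2}^2+\|\sigma^{-1}h\|_\Omega^2\|g'\|_{L^2}^2.$$
So Proposition \ref{prop:mode}, \eqref{gauss} and \eqref{norms} give
\begin{equation}\label{lift}
\|g\Psi\|_X+\|gG\|_X\lesssim\|g\|_{H^1},\qquad\|gG\|_Y\lesssim\|g\|_{L^2}+\eps\|g\|_{H^1}.
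\end{equation}

\begin{proposition}[Comparison of 3D and 1D quantities]\label{prop:compare}
Let $\omega$ be large. Let $v,v_1,\dots,v_4\in\Sigma$ and $g\in H^1(\Sc)$, and put $f=Pv$, $f_j=Pv_j$. Then
\begin{align}
\|f'\|_{L^2}^2&\le(1+C\eps)\,q(v),\label{Pa}\\
|q(v,g\Psi)-(f',g')|&\lesssim\eps\|v\|_X\|g\|_{H^1},\label{Pb}\\
\|v-fG\|_Y&\lesssim\eps\|v\|_X,\label{Pc}\\
|\langle v_1,v_2\rangle-(f_1,f_2)|&\lesssim\eps^2\|v_1\|_X\|v_2\|_X,\label{Pd}\\
\Big|\int v_1\bar v_2v_3\bar v_4\,d\nu-b\int_{\Sc}f_1\bar f_2f_3\bar f_4\,d\theta\Big|&\lesssim\eps\prod_{j=1}^4\|v_j\|_X.\label{Pe}
\end{align}
\end{proposition}

\begin{proof}
We have $f'=\langle\sigma^{-1}\partial_\theta v,\sigma\Psi\rangle_\Omega$ and $\|\sigma\Psi\|_\Omega\le1+\eps\|s\Psi\|_\Omega$. This gives \eqref{Pa}, and in particular $\|f\|_{H^1}\lesssim\|v\|_X$.

For \eqref{Pb}, write
$$q(v,g\Psi)-(f',g')=\omega\,a(v,g\Psi)+\big\langle\sigma^{-1}\partial_\theta v,(\sigma^{-1}-\sigma)g'\Psi\big\rangle.$$
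By the Cauchy--Schwarz inequality for the nonnegative form $a$, the first term is at most $q(v)^{1/2}(\omega a_\Omega(\Psi))^{1/2}\|g\|_{L^2}$ in absolute value. In the second term, $|\sigma^{-1}-\sigma|\le3\eps|s|$ on the support of $\Psi$. Now apply Proposition \ref{prop:mode} $(i)$.

Next, $h=v-f\Psi$ is orthogonal to $\Psi$ for almost every $\theta$. By Proposition \ref{prop:mode} $(ii)$ and \eqref{lift},
\begin{equation}\label{perp}
\|h\|_2^2\lesssim a(h)\le\eps^2q(h)\lesssim\eps^2\|v\|_X^2.
\end{equation}
This proves \eqref{Pd}, since $\langle v_1,v_2\rangle-(f_1,f_2)=\langle v_1-f_1\Psi,v_2-f_2\Psi\rangle$. Put $\rho=v-fG=h+f(\Psi-G)$. Then $\|\rho\|_2\lesssim\eps\|v\|_X$ by \eqref{perp} and Proposition \ref{prop:mode} $(iii)$, and $q(\rho)\lesssim\|v\|_X^2$ by \eqref{lift}. Hence \eqref{norms} gives \eqref{Pc}.

For the measure $\nu$, the Sobolev inequality in $\R^3$ reads $\|\rho\|_6\lesssim\eps^{-1/3}\|\nabla\rho\|_2$. By \eqref{Pc}, the right side is $O(\eps^{2/3}\|v\|_X)$. Also $\|fG\|_6\lesssim\|f\|_{H^1}$. Therefore
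$$\|v\|_6+\|fG\|_6\lesssim\|v\|_X.$$
In the first integral of \eqref{Pe}, replace each $v_j$ by $f_jG$, one factor at a time. By H\"older's inequality with exponents $(2,6,6,6)$, each replacement costs $O(\eps\prod_j\|v_j\|_X)$. The remaining integral factorizes, and $\int_\Omega G^4\sigma\,dsdz=b+O(\eps)$.
\end{proof}

\section{Uniform energy bounds}\label{sec:forbidden}

\begin{lemma}[Forbidden region]\label{lem:forbidden}
There is $\delta_0=\delta_0(m)>0$, and for each $E>0$ there is $K=K(m,E)$, such that the following holds for $0<\delta\le\delta_0$ and large $\omega$. Suppose that $v\in\Sigma$, $\|v\|_2^2\le2m$ and $\cE[v]\le E$. If $\kappa=-1$, suppose also that $a(v)\le\delta\omega$. Then
$$\|v\|_X\le K,\qquad\text{and so}\qquad a(v)\le K^2/\omega<\delta\omega.$$
\end{lemma}

\begin{proof}
If $\kappa=1$, then $q(v)\le2E$. Let $\kappa=-1$, $f=Pv$ and $\rho=v-fG$. Ladyzhenskaya's inequality on each plane $\{z=\text{const}\}$ and the fundamental theorem of calculus in $z$ give
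\begin{gather*}
\int_{\R^2}|\rho|^4dy\lesssim\int_{\R^2}|\rho|^2dy\int_{\R^2}|\nabla_y\rho|^2dy,\\
\sup_z\int_{\R^2}|\rho|^2dy\le2\|\rho\|_{L^2(\R^3)}\|\partial_z\rho\|_{L^2(\R^3)}.
\end{gather*}
Integrating in $z$ and passing to the measure $\nu$, we obtain
$$\|\rho\|_4^4\lesssim\eps^{-1}\|\rho\|_2\|\partial_z\rho\|_2\|\nabla\rho\|_2^2.$$
We have $\|\partial_zv\|_2^2\le a(v)+\Lambda_\omega\|v\|_2^2\le\delta\omega+6m$. So \eqref{gauss} gives $\|\rho\|_2\lesssim\sqrt m$, and $\|\partial_z\rho\|_2\lesssim\eps^{-1}\sqrt\delta$ once $\delta\omega\ge m$. Together with \eqref{Pc}, this yields
$$\|\rho\|_4^4\lesssim\sqrt{m\delta}\,\|v\|_X^2.$$
On the circle, $\|fG\|_4^4\lesssim\|f\|_{L^2}^3\|f\|_{H^1}\lesssim m^{3/2}\|v\|_X$. Therefore
$$\|v\|_X^2=\|v\|_2^2+2\cE[v]+\tfrac12\|v\|_4^4\le2m+2E+Cm^{\frac32}\|v\|_X+C\sqrt{m\delta}\,\|v\|_X^2.$$
It suffices to choose $\delta_0$ with $C\sqrt{m\delta_0}=\frac12$.
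\end{proof}

\begin{corollary}[Global existence]\label{cor:global}
If $v$ is a solution and $v(0)$ satisfies the hypotheses of Lemma \ref{lem:forbidden}, then $\|v(t)\|_X\le K$ as long as $v$ exists. In particular, the maximal solution is global.
\end{corollary}

\begin{proof}
Mass and energy are conserved, which settles the case $\kappa=1$. For $\kappa=-1$, the lemma shows that the continuous function $a(v(t))$ never takes the value $\delta\omega$. It therefore stays below $\delta\omega$, and the lemma applies at every time.
\end{proof}

\section{Reduction of the flow: Proof of Theorem \ref{thm:flow}}\label{sec:flow}

Let $v=\omega^{1/4}u_\omega$ and $f=v_{\omega,\parallel}:=Pv$. By Corollary \ref{cor:global}, $v$ is global and $\|v(t)\|_X\le K$. By \eqref{Pa}, $f\in C([0,\infty);H^1)$ and $\sup_t\|f(t)\|_{H^1}\lesssim1$. Part $(i)$ follows from \eqref{Pc} and $\|G-\Phi_0\|_\Omega\lesssim\eps$.

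For $(ii)$, test the equation for $v$ against $g\Psi$, where $g\in H^1(\Sc)$. This shows that $f\in C^1([0,\infty);H^{-1})$. By \eqref{Pb}, \eqref{Pe} and \eqref{lift},
$$(i\partial_tf,g)=q(v,g\Psi)+\kappa\langle|v|^2v,g\Psi\rangle=(f',g')+\kappa b(|f|^2f,g)+O(\eps\|g\|_{H^1}).$$
In other words,
$$i\partial_tf=-f''+\kappa b|f|^2f+R,\qquad\sup_{t\geq0}\|R(t)\|_{H^{-1}}\lesssim\eps.$$
Both $f$ and $w$ are bounded in $H^1\subset L^\infty$, uniformly in $t$ and $\omega$. Hence
\begin{align*}
\frac12\frac d{dt}\|f-w\|_{L^2}^2&=\operatorname{Im}\big(\kappa b(|f|^2f-|w|^2w)+R,\,f-w\big)\\
&\le C\|f-w\|_{L^2}^2+C\eps,
\end{align*}
and Gronwall's inequality gives $(ii)$.

For $(iii)$, choose $\omega_j\to\infty$ such that $v_{\omega_j,\parallel}(0)$ converges to some $w_{\infty,0}$, weakly in $H^1$ and strongly in $L^2$. By \eqref{Pc} and \eqref{lift}, along this sequence
$$\|v(0)-w_{\infty,0}G\|_Y\lesssim\eps+\|f(0)-w_{\infty,0}\|_{L^2}\to0.$$
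This is the convergence of the data. By $(ii)$, $v_{\omega_j,\parallel}\to w_\infty$ in $C([0,T];L^2)$. The sequence is bounded in $L^\infty([0,T];H^1)$, so it also converges weakly-$^*$ in that space. \qed

\section{Minimizers and their limit: Proof of Theorems \ref{thm:exist} and \ref{thm:reduce}}\label{sec:exist}

From now on $\kappa=-1$ and $K=K(m,1)$. We call $v$ \emph{admissible} if $\|v\|_2^2=m$ and $a(v)\le\delta\omega$. The function $Q_\infty\Psi$ is admissible by Proposition \ref{prop:mode} $(i)$. By \eqref{Pb} and \eqref{Pe},
\begin{equation}\label{upper}
J_\omega(m)\le\cE[Q_\infty\Psi]=J_\infty(m)+O(\eps)<0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $\{v_n\}$ be a minimizing sequence. By \eqref{upper} and Lemma \ref{lem:forbidden}, $\|v_n\|_X\le K$ for large $n$. The embedding $\Sigma\subset L^2\cap L^4$ is compact, so a subsequence converges to some $v$, weakly in $\Sigma$ and strongly in $L^2\cap L^4$. Then $\|v\|_2^2=m$ and $\|v\|_X\le K$, so $v$ is admissible. By lower semicontinuity, $v$ is a minimizer and $q(v_n)\to q(v)$. Hence $v_n\to v$ in $\Sigma$.

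Now let $v$ be any minimizer. Since $\|v\|_X\le K$ and $q(|v|)\le q(v)$, the function $\cQ=|v|$ is admissible. It is therefore a minimizer too, and $\|\nabla\cQ\|_2=\|\nabla v\|_2$. The constraint $a\le\delta\omega$ is inactive at both $v$ and $\cQ$, so both solve an Euler--Lagrange equation with one multiplier. For $\cQ$ it reads
\begin{equation}\label{EL}
\omega(H_\omega-\Lambda_\omega)\cQ+\mu\cQ=\cQ^3.
\end{equation}
By local elliptic regularity $v$ and $\cQ$ are $C^1$, and $\cQ>0$ by the strong maximum principle. The identity $|\nabla v|^2=|\nabla\cQ|^2+\cQ^2|\nabla(v/\cQ)|^2$ then shows that $v/\cQ$ is constant. Take $Q_\omega=\omega^{-1/4}\cQ$ and $\mu_\omega=\mu$.
\end{proof}

We call a positive minimizer $\cQ$ \emph{centered} if $\tau\mapsto\|(P\cQ)(\cdot+\tau)-Q_\infty\|_{L^2}$ attains its minimum at $\tau=0$. Every positive minimizer has a centered rotation. Differentiating in $\tau$, we see that
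\begin{equation}\label{center}
(P\cQ,Q_\infty')=0\quad\text{if $\cQ$ is centered.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:reduce}]
We claim that, for any centered minimizers $\cQ$ along any sequence $\omega\to\infty$,
\begin{equation}\label{limit}
f:=P\cQ\to Q_\infty\ \text{ in }H^1,\qquad\mu\to\mu_\infty.
\end{equation}
It is enough to prove this along a subsequence. Since $\|\cQ\|_X\le K$, the functions $f\ge0$ are bounded in $H^1$. By \eqref{Pd}, \eqref{Pa}, \eqref{Pe} and \eqref{upper},
$$\|f\|_{L^2}^2=m+O(\eps^2),\qquad E_\infty[f]\le\cE[\cQ]+C\eps\le J_\infty(m)+C\eps.$$
A subsequence converges to some $f_\infty\geq0$, weakly in $H^1$ and uniformly. By lower semicontinuity, $f_\infty$ minimizes $J_\infty(m)$, and both $E_\infty[f]$ and $\cE[\cQ]$ tend to $J_\infty(m)$. So the convergence is strong in $H^1$, and $f_\infty$ is a translate of $Q_\infty$. Centering forces $f_\infty=Q_\infty$. Testing \eqref{EL} against $\cQ$ and using \eqref{Pe}, we get
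$$m\mu=\tfrac12\|\cQ\|_4^4-2\cE[\cQ]\to\tfrac b2\|Q_\infty\|_{L^4}^4-2J_\infty(m)=m\mu_\infty.$$
This proves \eqref{limit}. Finally, by \eqref{Pc} and \eqref{lift},
$$\|\cQ-Q_\infty G\|_Y\lesssim\eps+\|f-Q_\infty\|_{H^1}\to0.\qedhere$$
\end{proof}

\begin{remark}[The weight $|x|$ is too strong]\label{rem:weight}
Take $U_\omega(s)=s^2$. The function $\tilde G=\zeta\sigma^{-1/2}\Phi_0$ satisfies $\|(H_\omega^\perp-2)\tilde G\|_\Omega\lesssim\eps^2$ and $\|\tilde G\|_\Omega=1+O(\eps^2)$. As in Step 2 of Proposition \ref{prop:mode}, $\|\Phi-\tilde G\|_\Omega\lesssim\eps^2$. The proof above gives $q(\cQ)\to\|Q_\infty'\|_{L^2}^2$, so $q(\cQ-f\Psi)\to0$ by \eqref{Pb}, and $\|\cQ-f\Psi\|_2=o(\eps)$ by \eqref{perp}. Thus, in $L^2(\{|s|\le1\},d\nu)$,
$$\cQ=f\,\big(1-\tfrac\eps2s\big)\Phi_0+o(\eps).$$
On this set, the part of $\cQ-Q_\infty G$ that is odd in $s$ has norm $\sim\eps$, while $|x|\ge\eps^{-1}-1$. Hence $\|x(\cQ-Q_\infty G)\|_2\gtrsim1$, and no rotation changes this.
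\end{remark}

\section{Uniqueness and stability: Proof of Theorem \ref{thm:unique}}\label{sec:unique}

\subsection{Uniqueness}
By Theorem \ref{thm:exist}, it suffices to show that there is only one centered minimizer when $\omega$ is large. Suppose instead that, along a sequence $\omega\to\infty$, there are centered minimizers $\cQ_1\ne\cQ_2$, with multipliers $\mu_1,\mu_2$. Put
$$\eta=\frac{\cQ_1-\cQ_2}{\|\cQ_1-\cQ_2\|_X},\qquad\bar\mu=\frac{\mu_1+\mu_2}2.$$
The masses are equal, so $\langle\eta,\cQ_1+\cQ_2\rangle=0$. Moreover,
$$\mu_1\cQ_1-\mu_2\cQ_2=\bar\mu(\cQ_1-\cQ_2)+\tfrac12(\mu_1-\mu_2)(\cQ_1+\cQ_2).$$
Subtracting the two equations \eqref{EL} and testing against $\eta$, we therefore obtain
\begin{equation}\label{diff}
q(\eta)+\bar\mu\|\eta\|_2^2=\int(\cQ_1^2+\cQ_1\cQ_2+\cQ_2^2)\,\eta^2\,d\nu.
\end{equation}

Since $\|\eta\|_X=1$, along a subsequence $P\eta$ converges to a real function $g$, weakly in $H^1$ and uniformly. By \eqref{Pd}, \eqref{limit} and \eqref{center},
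$$\|\eta\|_2\to\|g\|_{L^2},\qquad(g,Q_\infty)=(g,Q_\infty')=0.$$
By \eqref{Pe} and \eqref{limit}, identity \eqref{diff} gives
$$\lim q(\eta)+\mu_\infty\|g\|_{L^2}^2=3b\int_{\Sc}Q_\infty^2g^2\,d\theta.$$
Here $\lim q(\eta)=1-\|g\|_{L^2}^2$, so $g\ne0$. On the other hand, $\|g'\|_{L^2}^2\le\lim q(\eta)$ by \eqref{Pa}. Thus
$$\int_{\Sc}(g')^2+(\mu_\infty-3bQ_\infty^2)g^2\,d\theta\le0.$$
This contradicts Lemma \ref{lem:nondeg} below. \qed

\subsection{Orbital stability}
We follow the argument of Cazenave and Lions \cite{CL}. Fix $\omega$ and let $\cQ=\omega^{1/4}Q_\omega$. Let $v_n$ be solutions with $v_n(0)\to\cQ$ in $\Sigma$, and let $t_n\ge0$ be arbitrary. Since $\cE[\cQ]<0$ and $a(\cQ)<\delta\omega$, Corollary \ref{cor:global} applies for large $n$. So $v_n$ is global and $\|v_n(t_n)\|_X\le K$.

By the conservation laws, $\|v_n(t_n)\|_2^2\to m$ and $\cE[v_n(t_n)]\to J_\omega(m)$. Since $K^2/\omega<\delta\omega$, the functions $\sqrt m\,v_n(t_n)/\|v_n(t_n)\|_2$ are admissible for large $n$, and they form a minimizing sequence. By Theorem \ref{thm:exist} and uniqueness, a subsequence of $v_n(t_n)$ converges in $\Sigma$ to a point of the orbit of $\cQ$. As $v_n$ and $t_n$ were arbitrary, part $(ii)$ follows. \qed

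\appendix

\section{Non-degeneracy of the ground state on the circle}\label{sec:app}

For $m>2\pi^2$, results of the following kind are usually derived from the spectrum of a Lam\'e operator \cite{A,GLT}. We use a Wronskian and the Cauchy--Schwarz inequality instead. In this appendix $Q=Q_\infty$, $\mu=\mu_\infty$ and $L=-\partial_\theta^2+\mu-3bQ^2$.

\begin{lemma}[Non-degeneracy]\label{lem:nondeg}
Let $m\ne2\pi^2$. If $g\in H^1(\Sc)$ is real, $(g,Q)=(g,Q')=0$ and $(Lg,g)\le0$, then $g=0$.
\end{lemma}

\begin{proof}
If $m<2\pi^2$, then $Q^2=\frac m{2\pi}$, $\mu=bQ^2$ and $L=-\partial_\theta^2-\frac m{2\pi^2}$. Since $g$ has mean zero, Wirtinger's inequality gives $g=0$.

Let $m>2\pi^2$, so that $Q$ is positive and not constant. For real $h\perp Q$, the second derivative of $E_\infty[\sqrt m\,(Q+th)/\|Q+th\|_{L^2}]$ at $t=0$ equals $(Lh,h)$, which is therefore nonnegative. So $g$ minimizes this form on $Q^\perp$, and $Lg=cQ$ for some $c\in\R$. In particular $g$ is smooth, and
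$$Q''=(\mu-bQ^2)Q,\qquad g''=(\mu-3bQ^2)g-cQ.$$
Put $W=gQ''-g'Q'$. These two equations give
\begin{gather*}
W'=cQQ',\\
W=(g'Q-2gQ')'+2\mu Qg+cQ^2,\qquad\frac W{Q^2}=\Big(\frac{g'}Q\Big)'+2bQg+c.
\end{gather*}
By the first identity, $W=\frac c2Q^2+d$ for a constant $d$. Integrating the other two over $\Sc$ and using $(g,Q)=0$, we find
$$4\pi d=c\int_{\Sc}Q^2,\qquad d\int_{\Sc}Q^{-2}=\pi c.$$
Hence
$$c\,\Big(\int_{\Sc}Q^2\int_{\Sc}Q^{-2}-4\pi^2\Big)=0.$$
Since $Q$ is not constant, the Cauchy--Schwarz inequality shows that the bracket is positive. So $c=d=0$. Now $g$ and $Q'\not\equiv0$ both solve $Lh=0$, and their Wronskian $W$ vanishes. Thus $g$ is a multiple of $Q'$, and $(g,Q')=0$ gives $g=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} J. Angulo Pava, \emph{Nonlinear stability of periodic traveling wave solutions to the Schr\"odinger and the modified Korteweg--de Vries equations}, J. Differential Equations \textbf{235} (2007), 1--30.

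\bibitem{BBJV} J. Bellazzini, N. Boussa\"id, L. Jeanjean and N. Visciglia, \emph{Existence and stability of standing waves for supercritical NLS with a partial confinement}, Comm. Math. Phys. \textbf{353} (2017), 229--251.

\bibitem{BMSW} N. Ben Abdallah, F. M\'ehats, C. Schmeiser and R. M. Weish\"aupl, \emph{The nonlinear Schr\"odinger equation with a strongly anisotropic harmonic potential}, SIAM J. Math. Anal. \textbf{37} (2005), 189--199.

\bibitem{C} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CL} T. Cazenave and P.-L. Lions, \emph{Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys. \textbf{85} (1982), 549--561.

\bibitem{GLT} S. Gustafson, S. Le Coz and T.-P. Tsai, \emph{Stability of periodic waves of 1D cubic nonlinear Schr\"odinger equations}, Appl. Math. Res. Express (2017), no. 2, 431--487; arXiv:1606.04215.

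\bibitem{HJ} Y. Hong and S. Jin, \emph{On the nonlinear Schr\"odinger equation with a toroidal trap in the strong confinement regime}, arXiv:2204.12328.

\bibitem{HJ2} Y. Hong and S. Jin, \emph{Uniqueness and orbital stability of standing waves for the nonlinear Schr\"odinger equation with a partial confinement}, arXiv:2107.05185.

\bibitem{MR} F. M\'ehats and N. Raymond, \emph{Strong confinement limit for the nonlinear Schr\"odinger equation constrained on a curve}, Ann. Henri Poincar\'e \textbf{18} (2017), 281--306; arXiv:1412.1049.

\bibitem{P} O. Post, \emph{Spectral convergence of quasi-one-dimensional spaces}, Ann. Henri Poincar\'e \textbf{7} (2006), 933--973.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of modern mathematical physics IV: Analysis of operators}, Academic Press, 1978.

\bibitem{Ryu} C. Ryu, M. F. Andersen, P. Clad\'e, V. Natarajan, K. Helmerson and W. D. Phillips, \emph{Observation of persistent flow of a Bose--Einstein condensate in a toroidal trap}, Phys. Rev. Lett. \textbf{99} (2007), 260401.

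\bibitem{Z} X. Zhong, \emph{Spectral-edge continuation, dimensional crossover, and endpoint stability for partially confined nonlinear Schr\"odinger equations}, arXiv:2610.14585.

\end{thebibliography}

\end{document}
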